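\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{conj}[proposition]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\FF}{\mathbb F}
\newcommand{\KK}{\mathbb K}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\cS}{\mathcal S}
\newcommand{\Cech}{\check C}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Frac}{\operatorname{Frac}}

\title[Local $\gamma$-positivity through dimension nine]{Local $\gamma$-positivity of flag subdivisions through dimension nine}
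\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Athanasiadis conjectured that the local $\gamma$-vector of a flag triangulation of a simplex is nonnegative.
We prove the conjecture for simplices with at most ten vertices, and we prove in every dimension that the local $\gamma$-numbers $\xi_0,\ldots,\xi_4$ are nonnegative.
We also show that, for a face with at most five vertices in a flag sphere, the alternating sum of the $\gamma$-vectors of the links of its subfaces is nonnegative.
\end{abstract}
\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{intro sec}
This paper is about the local version of Gal's conjecture.
Throughout, homology spheres, balls and subdivisions are taken over the field $\FF$ with two elements.
Every geometric triangulation of a simplex is a vertex-induced homology subdivision in this sense.
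(See \cite[Section~2]{Ath} for the definitions.)

Let $\Gamma$ be a homology subdivision of the simplex on a $d$-element set $V$, and let $\Gamma_F$ be its restriction to $F\subseteq V$.
Stanley's local $h$-polynomial \cite{Sta} is symmetric, so we can write
\begin{equation}\label{local h}
\sum_{F\subseteq V}(-1)^{d-|F|}h(\Gamma_F;t)=\sum_{k=0}^{\lfloor d/2\rfloor}\xi_k(\Gamma)\,t^k(1+t)^{d-2k}.
\end{equation}
The integers $\xi_k(\Gamma)$ are the \newword{local $\gamma$-numbers} of $\Gamma$.
The following is the case over $\FF$ of a conjecture of Athanasiadis \cite[Section~5]{Ath}.

\begin{conj}\label{ath conj}
If $\Gamma$ is flag and vertex-induced, then $\xi_k(\Gamma)\ge0$ for all $k$.
\end{conj}

Athanasiadis showed that Conjecture~\ref{ath conj} implies Gal's conjecture \cite{Gal} on the $\gamma$-vectors of flag spheres.
Earlier work establishes Conjecture~\ref{ath conj} in the following cases, among others:
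\begin{itemize}
\item for $d\le4$, in \cite{Ath}, using a theorem of Davis and Okun \cite{DO};
\item for iterated edge subdivisions \cite{Ath} and for cluster subdivisions \cite{AS};
\item for barycentric subdivisions of regular cell subdivisions \cite{JMS}.
\end{itemize}
Gal's conjecture was recently proved by Choi \cite{Choi}, with a second proof by Adiprasito and Hakavuori \cite{AH}.
It gives $\xi_{d/2}(\Gamma)\ge0$ when $d$ is even.
The other local $\gamma$-numbers are alternating sums of $\gamma$-numbers of spheres, so their signs do not follow directly.

Our main theorem more than doubles the range of dimensions covered in \cite{Ath}.

\begin{theorem}\label{main thm}
Let $\Gamma$ be a flag vertex-induced homology subdivision of a simplex with $d$ vertices.
Then $\xi_k(\Gamma)\ge0$ for $k\le4$.
If $d\le10$, then Conjecture~\ref{ath conj} holds for~$\Gamma$.
\end{theorem}

We deduce Theorem~\ref{main thm} from a statement about spheres.
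For a face $T$ of a flag homology sphere $\Delta$, define
\[\xi_k(\Delta,T)=\sum_{J\subseteq T}(-1)^{|J|}\gamma_k(\lk_\Delta J).\]

\begin{theorem}\label{sphere thm}
If $k\le4$ or $|T|\le5$, then $\xi_k(\Delta,T)\ge0$.
\end{theorem}

The case $T=\emptyset$ is Choi's theorem.
The case $|T|=1$ is the link conjecture of Chudnovsky and Nevo \cite{CN}.
When $T$ is a facet, the numbers $\xi_k(\Delta,T)$ include all of the local $\gamma$-numbers in Conjecture~\ref{ath conj}.
We do not prove Conjecture~\ref{ath conj} in full.
The numerical hypotheses enter at one step, which is discussed in Remark~\ref{limit}.

The proof realizes a multiple of $\xi_k(\Delta,T)$ as the dimension of a cohomology group.
We start from the resolution of Stanley's local face module found by Larson, Payne and Stapledon \cite{LPS}, and we twist it by generic matrices.
To show that the unwanted cohomology vanishes, we square a cocycle and keep track of the symmetry of the square.
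The use of generic coefficients and squares in characteristic two goes back to Papadakis and Petrotou \cite{PP}, and Larson and Stapledon \cite{LS} applied it to local face modules.
The closest antecedents of our argument are the proofs of Singer vanishing in \cite{Choi,AH}, which square cocycles with noncommutative coefficients.
We do not use the results of those two papers.

Section~\ref{sphere sec} sets up the combinatorics and reduces Theorem~\ref{main thm} to Theorem~\ref{sphere thm}.
Section~\ref{koszul sec} constructs the generic coefficients.
In Section~\ref{complex sec}, we define the twisted complexes, state a vanishing theorem, and derive Theorem~\ref{sphere thm} from it.
The vanishing theorem is proved in Section~\ref{square sec}.

\section{Flag spheres with a marked face}\label{sphere sec}
Fix a flag homology sphere $\Delta$ of dimension $d-1$ and a face $T$ of $\Delta$.
Define
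\begin{equation}\label{ell def}
\ell(\Delta,T;t)=\sum_{J\subseteq T}(-1-t)^{|J|}h(\lk_\Delta J;t)=\sum_k\xi_k(\Delta,T)\,t^k(1+t)^{d-2k}.
\end{equation}
Its coefficients satisfy $\ell_j=\ell_{d-j}$, and $\ell_0=\ell_d=0$ if $T\ne\emptyset$.

\subsection{Carriers}
Let $\Gamma$ be the subcomplex of $\Delta$ induced on the vertices outside $T$.
The \newword{carrier} $\sigma(v)$ of a vertex $v$ of $\Gamma$ is the set of elements of $T$ not adjacent to $v$.
The carrier of a face, or of a monomial, is the union of the carriers of its vertices.
For $F\subseteq T$, let $\Gamma_F$ consist of the faces with carrier contained in $F$, and put
\[\Delta_F=\lk_\Delta(T\setminus F),\qquad e(F)=d-|T|+|F|.\]
Thus $\Gamma_F$ is obtained from the flag sphere $\Delta_F$ by deleting the vertices of the face $F$.
By \cite[Lemmas~4.1(v) and~4.3]{Ath}, it is a homology ball of dimension $e(F)-1$ when $F\ne\emptyset$.
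The complex $\Gamma_\emptyset$ is a homology sphere of dimension $e(\emptyset)-1$.
Links and closed stars in a flag complex are induced subcomplexes.
We write $\st_F(\rho)$ for the closed star of $\rho$ in~$\Gamma_F$.

Let $\Sigma$ be an induced subcomplex of $\Gamma_F$, and write $\Sigma_G=\Sigma\cap\Gamma_G$.
For $S\subseteq F$, let $I_S(\Sigma)$ be the ideal of the face ring $\FF[\Sigma]$ spanned by the monomials whose carrier contains~$S$.
Checking one monomial at a time gives an exact sequence
\begin{equation}\label{cube}
0\to I_S(\Sigma)\to\FF[\Sigma]\to\bigoplus_{\substack{J\subseteq S\\|J|=1}}\FF[\Sigma_{F\setminus J}]\to\bigoplus_{\substack{J\subseteq S\\|J|=2}}\FF[\Sigma_{F\setminus J}]\to\cdots.
\end{equation}

\begin{proposition}\label{hilb}
The polynomial $\ell(\Delta,T;t)$ equals
\[\sum_{\rho\in\Gamma}t^{|\rho|}(1-t)^{e(\sigma(\rho))-|\rho|}(-t)^{|T\setminus\sigma(\rho)|}
=(1-t)^{d-|T|}\sum_{S\subseteq T}(-t)^{|T\setminus S|}\Hilb(I_S(\Gamma);t).\]
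\end{proposition}
\begin{proof}
The faces of $\lk_\Delta J$ are the sets $\rho\cup J'$ with $\rho\in\Gamma$ such that $J$ and $J'$ are disjoint subsets of $T\setminus\sigma(\rho)$.
Expand \eqref{ell def} as a sum over faces and fix $\rho$.
Each element of $T\setminus\sigma(\rho)$ lies in $J$, in $J'$, or in neither, so it contributes the factor $(-1-t)+t+(1-t)=-t$.
This gives the first expression.
The second expression reduces to the first because $\Hilb(I_S(\Gamma);t)=\sum_{\sigma(\rho)\supseteq S}(t/(1-t))^{|\rho|}$.
\end{proof}

\subsection{Subdivisions of a simplex}
\begin{proof}[Proof of Theorem~\ref{main thm}, assuming Theorem~\ref{sphere thm}]
Let $T$ be a set of new vertices, identified with $V$.
Let $\Delta$ consist of the sets $J\cup\rho$ with $J\subseteq T$ and $\rho\in\Gamma_{V\setminus J}$.
Athanasiadis \cite[Section~4]{Ath} shows that $\Delta$ is a flag homology sphere of dimension $d-1$.
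The set $T$ is a facet of $\Delta$.
Since $\Gamma$ is vertex-induced, the two meanings of $\Gamma_F$ agree.
Expanding the left side of \eqref{local h} over faces gives the first expression in Proposition~\ref{hilb}, so $\xi_k(\Gamma)=\xi_k(\Delta,T)$.
This proves the assertion for $k\le4$.
When $d\le10$, the only other case is $d=10$ and $k=5$, and there $\xi_5(\Delta,T)=\gamma_5(\Delta)=\xi_5(\Delta,\emptyset)$.
\end{proof}

\section{A Koszul algebra and its generic modules}\label{koszul sec}
Fix an integer $r\ge1$ and a set $A$, disjoint from $T$, with $|A|=d-|T|+1$.
We use polynomial variables $\lambda_1,\ldots,\lambda_r$ and exterior variables $\eta_i$ for $i\in T\cup A$, and we write $\eta_S=\prod_{i\in S}\eta_i$.
Since the characteristic is two, all of these variables commute.

\subsection{The algebra}
For each vertex $v$ of $\Gamma$, take variables $x_{v,i}$ with $i\in\sigma(v)\cup\{0\}$.
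We call $i$ the \newword{color} of $x_{v,i}$.
Impose the relations $x_{v,i}x_{w,j}=0$ whenever $\{v,w\}\notin\Gamma$.
Let $\cA$ be the algebra spanned by the monomials in $x$, $\eta$ and $\lambda$ with the following property: if $\eta_i$ occurs and $i\in T$, then a variable of color $i$ occurs.

A monomial has \newword{bidegree} $(c,h)$ if its degree in $x$ is $c$ and its total degree in $\eta$ and $\lambda$ is $h$.
Its \newword{twist} is $h-c$.
The part $\cA_0$ of twist zero is an algebra, graded by~$c$.
Call the $\lambda_j$ and the $\eta_i$ with $i\in A$ the \newword{free labels}.
Then $\cA_0$ is generated by the elements $g=x_{v,i}\mu$, where $\mu$ is a free label or, if $i\ne0$, is $\eta_i$.

Let $\cU$ be the quadratic dual of $\cA_0$.
It has a generator $y_g$ for each $g$, and a relation $\sum_{gg'=m}y_gy_{g'}=0$ for each nonzero monomial $m$ of degree two in $\cA_0$.
Each relation is a sum of commutators, except for the relations $y_g^2=0$ with $g=x_{v,i}\lambda_j$.
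Thus $\cU$ is a graded Hopf algebra in which the $y_g$ are primitive.
If $M$ is a $\cU$-module and $P$ is an $\cA_0$-module, then
\[\delta=\sum_gy_g\otimes g\]
is a differential on $M\otimes P$.
We write $\cU^*$ for the graded dual of $\cU$.

\begin{proposition}\label{koszul}
Let $\cA'$ be the quotient of $\cA$ obtained by setting some of the variables $x_{v,i}$ to zero.
Then $\cU^*\otimes\cA'$ is exact in bidegree $(c,h)$ whenever $c>0$ and $h>0$.
\end{proposition}
\begin{proof}
We show that the part $\cA'_a$ of twist $a$ has a linear resolution over $\cA_0$, with generators in degree $\max(0,-a)$.

Each monomial in $\cA'_a$ is a product of generators $g$ and $|a|$ extra factors.
The extra factors are free labels if $a\ge0$ and are $x$-variables if $a<0$.
Number the $x$-variables by distinct positive integers, and do the same for the free labels.
Give the number $0$ to each $\eta_i$ with $i\in T$.
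Regard an extra label as paired with a dummy variable numbered $0$.
Regard an extra variable as paired with a dummy label whose number exceeds all of the others.
The cost of a factorization is minus the sum, over its factors, of the product of the two numbers.

Call a factorization \emph{normal} if its cost cannot be lowered by an allowed exchange of labels between two factors.
In a normal factorization, each $\eta_i$ with $i\in T$ is paired with the smallest occurring variable of color $i$, and the remaining variables and labels are paired in increasing order.
So each nonzero monomial has exactly one normal factorization, and this is its unique factorization of least cost.
Because $\Gamma$ is flag, a list of factors is normal with nonzero product if and only if the same is true of each pair of its factors.

Filter by cost.
By the previous paragraph, the associated graded algebra of $\cA_0$ is a polynomial ring in the $g$ modulo quadratic monomials.
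The associated graded module of $\cA'_a$ is a direct sum of quotients of that algebra by sets of variables, one for each product of extra factors.
Over an algebra with quadratic monomial relations, every quotient by variables has a linear resolution, and passing to associated graded objects can only increase graded Betti numbers.
(See \cite{CDR} for these standard facts.)
Hence $\cA_0$ is Koszul and $\cA'_a$ has a linear resolution.

Since $\cA_0$ is Koszul, $\cU^*\otimes\cA_0$ resolves $\FF$ by \cite{Priddy}.
Thus $\cU^*\otimes\cA'_a$ computes $\Tor^{\cA_0}(\FF,\cA'_a)$.
By linearity, its cohomology lies where $c=\max(0,-a)$, that is, where $c=0$ or $h=0$.
\end{proof}

The \newword{parity} of a monomial records, modulo two, its degree at each vertex $v$ and its degree in each $\lambda_j$.
Giving $y_g$ the parity of $g$ defines a grading of $\cU$.
If $M$ and $P$ are graded by parity, then $\delta$ preserves parity.

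\subsection{Generic modules}
Let $\mathcal Y$ be the set of $y_g$ with $g$ of the form $x_{v,i}\lambda_j$.
Let $\mathfrak g$ be the graded Lie algebra generated by all of the $y_g$, subject to the commutator relations of $\cU$ and to $(\operatorname{ad}y)^2=0$ for $y\in\mathcal Y$.
The elements $y^2$ for $y\in\mathcal Y$ are central in $U(\mathfrak g)$, and $\cU$ is the quotient of $U(\mathfrak g)$ by them.
For $n\ge1$, consider the Hopf quotient
\[\cU^{(n)}=U(\mathfrak g/\mathfrak g_{>n})\big/(y^2:y\in\mathcal Y)\]
of $\cU$.
Extend the $y_g$ to a basis of $\mathfrak g/\mathfrak g_{>n}$ that is homogeneous for degree and parity.
The basis elements outside $\mathcal Y$ span a subalgebra $\mathfrak h$.
Their $2^n$-th powers are central and primitive, and they generate a polynomial ring $Z$.
By the Poincar\'e--Birkhoff--Witt theorem, $\cU^{(n)}$ is free of finite rank over $Z$ and is free of rank $2^{|\mathcal Y|}$ as a right $U(\mathfrak h)$-module.

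Let $\KK$ be an algebraic closure of $\Frac Z$.
The \newword{generic module} is
\[\cS=\cS_n=\KK\otimes_Z\cU^{(n)}.\]
It is a finite-dimensional $\cU$-module over $\KK$.
It is graded by parity, because $Z$ has parity zero.
Tensor products of $\KK$-vector spaces are taken over $\KK$.

For a matrix $Q$ over $\cU$ and a nonzero finite-dimensional $\cU$-module $M$ over an extension of $\FF$, let $\rk_MQ$ be the rank of the block matrix by which $Q$ acts, divided by $\dim M$.

\begin{lemma}\label{rank}
If $M$ is a $\cU^{(n)}$-module, then $\rk_MQ\le\rk_{\cS_n}Q$.
For fixed $Q$, the sequence $\rk_{\cS_n}Q$ is eventually constant.
\end{lemma}
\begin{proof}
Extend scalars in $\cU^{(n)}$ and $Z$ to the ground field of $M$.
Let $N$ be the rank of $\cU^{(n)}$ over $Z$.
The diagonal action on $\cU^{(n)}\otimes M$ commutes with multiplication by $Z$ on the first factor.
Let $R$ be the rank over $\Frac Z$ of $Q$ for this action.
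Modulo the augmentation ideal of $Z$, the module has a filtration by $N$ copies of $M$.
Thus $R\ge N\dim M\cdot\rk_MQ$.

The map $u\otimes m\mapsto\sum u_{(1)}\otimes u_{(2)}m$ is an isomorphism from the action on the first factor alone to the diagonal action.
It carries each subspace $\cU^{(n)}_{\le j}\otimes M$ onto itself.
For either action, apply $Q$ to the column vectors with entries in this subspace.
The dimension of the image, divided by $\dim Z_{\le j}$, tends to the rank over $\Frac Z$ as $j\to\infty$.
The two ranks are therefore equal, so $R=N\dim M\cdot\rk_{\cS_n}Q$.
This proves the inequality.

In particular, $\rk_{\cS_n}Q$ is nondecreasing in $n$, and it is bounded by the size of $Q$.
The ring $\Frac Z\otimes_ZU(\mathfrak h)$ is a finite-dimensional domain, hence a division ring, and $Q$ acts linearly over it.
Thus $2^{|\mathcal Y|}\rk_{\cS_n}Q$ is an integer, and the sequence stabilizes.
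\end{proof}

Let $\cS^+=\cS\otimes\cU^*$, with the diagonal action.
It contains $\cS=\cS\otimes\cU^*_0$, and it has an exhaustive increasing filtration by copies of $\cS$.

\begin{proposition}\label{generic}
Let $P$ be a graded $\cA_0$-module with finite-dimensional graded pieces.
\begin{enumerate}[\rm(1)]
\item For fixed $c$ and all large $n$, the map $H^c(\cS\otimes P)\to H^c(\cS^+\otimes P)$ is injective.
\item Under the diagonal action, $\cS^+\otimes\cS^+$ has an exhaustive increasing filtration by copies of $\KK\otimes\cU^*$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $Q$ be the matrix of the differential into degree $c$, and take $n$ in the range where $\rk_{\cS_n}Q$ is constant.
Put $M=\cS\otimes\cU^*_{\le j}$ with $j\ge1$.
This is a $\cU^{(n')}$-module for large $n'$, so $\rk_MQ\le\rk_\cS Q$.
Since $M/\cS$ is filtered by copies of $\cS$, we also have $\rk_{M/\cS}Q\ge\rk_\cS Q$.
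It follows that the unnormalized rank on $M$ is the sum of the ranks on $\cS$ and $M/\cS$.
Hence a vector with entries in $\cS$ that lies in the image of $Q$ over $M$ already lies in its image over $\cS$.
Letting $j$ grow proves (1).

Each generator of $Z$ is primitive and acts on $\cS$ by a scalar, so it acts on $\cS\otimes\cS$ by twice that scalar, which is zero.
Thus $\cS\otimes\cS$ is a module over a finite-dimensional connected graded algebra, and its composition factors are trivial.
Therefore $\cS\otimes\cS\otimes\cU^*$ has an exhaustive increasing filtration by trivial modules.
Tensoring with $\cU^*$ proves (2).
\end{proof}

\section{Twisted local complexes}\label{complex sec}
\subsection{The vanishing theorem}
Let $F\subseteq T$ and $\rho\in\Gamma_F$, and put $F_\rho=F\setminus\sigma(\rho)$.
For an induced subcomplex $\Sigma$ of $\st_F(\rho)$ containing $\rho$, define
\[P_F(\rho,\Sigma)=\bigoplus_{S\subseteq F\cup A}I_{S\cap F_\rho}(\Sigma)\,\eta_S\otimes\FF[\lambda_1,\ldots,\lambda_r].\]
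This is a bigraded $\cA_0$-module, where $x_{v,i}$ acts as $x_v$ if $v\in\Sigma$ and as zero otherwise.
We write $H^{c,h}_F(\rho,\Sigma)$ for the cohomology of $\cS\otimes P_F(\rho,\Sigma)$ in bidegree $(c,h)$.
We omit $\rho$ from the notation when it is empty.

We say that such a group \newword{vanishes} if it is zero for all sufficiently large $n$.
The bound on $n$ may depend on the group.
Each vanishing statement below is deduced from finitely many others.

\begin{theorem}\label{vanishing}
Let $F\subseteq T$ and $e=e(F)$, and suppose that $2c>e+r$ and $h>e$.
Suppose also that one of the following holds:
\begin{enumerate}[\rm(a)]
\item $|T|\le5$;
\item $T$ is a facet and $c\ge e-3$.
\end{enumerate}
Then $H_F^{c,h}(\Sigma)$ vanishes for every induced subcomplex $\Sigma$ of $\Gamma_F$.
\end{theorem}

The next lemma reduces statements of this kind to the case of stars.

\begin{lemma}\label{deletion}
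Fix $F$, $c$ and $h$.
If $H_F^{c,h+|\rho|}(\rho,\st_F(\rho))$ vanishes for all $\rho\in\Gamma_F$, then $H_F^{c,h}(\Sigma)$ vanishes for every induced subcomplex $\Sigma$ of $\Gamma_F$.
\end{lemma}
\begin{proof}
For a vertex $w\notin\rho$ of $\Sigma$, there is an exact sequence
\[0\to P_F(\rho\cup\{w\},\st_\Sigma(w))\xrightarrow{\ x_w\ }P_F(\rho,\Sigma)\to P_F(\rho,\Sigma\setminus w)\to0.\]
It gives an exact sequence
\[H_F^{c,h'}(\rho,\Sigma)\to H_F^{c,h'}(\rho,\Sigma\setminus w)\to H_F^{c,h'+1}(\rho\cup\{w\},\st_\Sigma(w)).\]
Now all of the groups $H_F^{c,h+|\rho|}(\rho,\Sigma)$ vanish, by downward induction on $|\rho|$ and then by induction on the number of vertices deleted from $\st_F(\rho)$.
\end{proof}

\subsection{Systems of parameters}
Let $A'$ be $A$ with one element removed.
Choose linear forms
\[\theta_i=\sum_{v:\,i\in\sigma(v)}\theta_{iv}x_v\quad(i\in T),\qquad\theta_i=\sum_v\theta_{iv}x_v\quad(i\in A)\]
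with algebraically independent coefficients.
Every face $\rho$ satisfies $|\rho|\le|\sigma(\rho)|+|A'|$.
By Hall's marriage theorem, the $\theta_i$ with $i\in F\cup A'$ have full rank on each face of $\Gamma_F$.
They are therefore a system of parameters for its face ring.

Let $y_g$ act as $\theta_{iv}$ when $g=x_{v,i}\eta_i$ with $i\in T$ or $g=x_{v,0}\eta_i$ with $i\in A$, and let the other $y_g$ act as zero.
This defines a one-dimensional module over every $\cU^{(n)}$, which we call the \newword{scalar module}.
By Lemma~\ref{rank}, if a complex of finite matrices over $\cU$ is exact at some spot over the scalar module, then it is exact there over every~$\cS_n$.

The scalar case of the following lemma is a form of the resolution in \cite{LPS}.

\begin{lemma}\label{parameters}
Let $\Sigma=\st_F(\rho)$ and $e=e(F)$.
Give
\[\cS\otimes\bigoplus_{S\subseteq F\cup A'}I_{S\cap F_\rho}(\Sigma)\,\eta_S\]
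the differential consisting of the terms of $\delta$ that involve some $\eta_i$ with $i\in F\cup A'$.
Its cohomology lies in $\eta$-degree $e$ and, graded by $x$-degree, has Hilbert series $\dim\cS\cdot\ell(\lk_{\Delta_F}\rho,F_\rho;t)$.
\end{lemma}
\begin{proof}
The complex is a direct sum of finite complexes, indexed by twist.
So it is enough to prove the first assertion for the scalar module.
Replace each ideal by its resolution \eqref{cube}, and filter by $|J|$.
The piece indexed by $J\subseteq F_\rho$ is $\eta_J$ times the Koszul complex of the $\theta_i$ with $i\in(F\setminus J)\cup A'$, on the face ring of $\st_{F\setminus J}(\rho)$.
That ring is Cohen--Macaulay of dimension $e-|J|$, so the piece has cohomology only in total degree $e+|J|$.
Thus the original complex is exact below $\eta$-degree $e$, which is its top degree.
The Hilbert series follows from Proposition~\ref{hilb}, applied to the sphere $\lk_{\Delta_F}\rho$ and its face~$F_\rho$.
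\end{proof}

\begin{lemma}\label{top}
If $F\ne\emptyset$ and $c\ge e(F)$, then $H_F^{c,h}(\Sigma)$ vanishes for all $h$ and all induced subcomplexes $\Sigma$ of $\Gamma_F$.
\end{lemma}
\begin{proof}
The polynomial in Lemma~\ref{parameters} has degree less than $e(F)$.
This is clear if $\rho\ne\emptyset$, and it was noted after \eqref{ell def} if $\rho=\emptyset$.
Filtering by the degree in the remaining variables shows that $H_F^{c,h}(\rho,\st_F(\rho))=0$ for all $h$.
Apply Lemma~\ref{deletion}.
\end{proof}

\subsection{The Euler characteristic}
\begin{proof}[Proof of Theorem~\ref{sphere thm}, assuming Theorem~\ref{vanishing}]
If $u\notin T$ and $T\cup\{u\}$ is a face, then
\[\xi_k(\Delta,T)=\xi_k(\Delta,T\cup\{u\})+\xi_k(\lk_\Delta u,T).\]
So in the case $k\le4$, induction on $d-|T|$ allows us to assume that $T$ is a facet.
We may also assume that $k\le d/2$.

Take $r=d+1-2k$, and consider the part of $\cS\otimes P_T(\Gamma)$ of twist $k$.
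Filter it by the degree in the $\lambda_j$ and in the one variable $\eta_i$ with $i\in A\setminus A'$.
By Lemma~\ref{parameters}, its cohomology lies in the range $d\le h\le d+k$, and
\begin{align*}
\frac1{\dim\cS}\sum_h(-1)^{h-d}\dim H_T^{h-k,h}(\Gamma)
&=\sum_{j\ge0}\ell_{d-k+j}\,[t^j]\frac{1-t}{(1+t)^r}\\
&=[t^k]\frac{(1-t)\,\ell(\Delta,T;t)}{(1+t)^r}.
\end{align*}
This equals $\xi_k(\Delta,T)$, because $[t^j](1-t)(1+t)^{2j-1}=0$ for $j\ge1$.

If $h>d$, then $c=h-k$ satisfies $2c\ge d+r+1$.
It also satisfies $c\ge d-3$ when $k\le4$.
So Theorem~\ref{vanishing} applies to every term with $h>d$.
For large $n$, we obtain
\[\dim\cS\cdot\xi_k(\Delta,T)=\dim H_T^{d-k,d}(\Gamma)\ge0.\qedhere\]
\end{proof}

\section{Squares of cocycles}\label{square sec}
We prove Theorem~\ref{vanishing} by induction on $|F|$.
Throughout this section, $F$, $e$, $c$ and $h$ satisfy its hypotheses, and the theorem is assumed for proper subsets of $F$.

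\subsection{Complexes with an involution}
We need two standard facts from Smith theory.
Let $(X,\delta)$ be a cochain complex in characteristic two with an involution $\iota$.
Then $D=\delta+1+\iota$ has square zero.
We write $\widehat X=\ker(1+\iota)/\operatorname{im}(1+\iota)$.

\begin{lemma}\label{descent}
If $(X,\delta)$ is exact in degrees $\ge j$, then every $D$-cocycle is cohomologous to one supported in degrees $<j$.
If $X$ is zero in negative degrees and exact in degrees $<j$, then every $D$-cocycle supported in degrees $<j$ is a $D$-coboundary.
\end{lemma}
\begin{proof}
The top component of a $D$-cocycle is a $\delta$-cocycle.
If it equals $\delta u$, then adding $Du$ lowers the top degree.
Repeat.
\end{proof}

\begin{lemma}\label{smith}
Suppose that $\delta=\delta'+\delta''+\partial$ is a sum of commuting operators of square zero, where $\delta''=\iota\delta'\iota$ and $\partial$ commutes with $\iota$.
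Suppose that $X$ has a grading $f$ for which $\iota$, $\delta'$ and $\partial$ have degrees $0$, $1$ and $2$.
Then the spectral sequence of $(X,D)$ for the decreasing filtration by $f$ has $E_1=E_2=\widehat X$, and $d_2$ is induced by $\delta'\delta''+\partial$.
\end{lemma}
\begin{proof}
We have $d_0=1+\iota$.
If $u$ is $f$-homogeneous and fixed by $\iota$, then
$D(u+\delta'u)=(\delta'\delta''+\partial)u+\partial\delta'u$.
\end{proof}

\subsection{Two complexes of squares}
Fix an induced subcomplex $\Sigma$ of $\Gamma_F$.
For each vertex $v$ of $\Sigma$, let
\[B_v=\FF[x_{v,i}:i\in\sigma(v)\cup\{0\}]\otimes\Lambda(\zeta_{v,i}:i\in\sigma(v)),\qquad\partial\zeta_{v,i}=x_{v,i}+x_{v,0}.\]
Let $B$ be the quotient of $\bigotimes_vB_v$ by the monomials whose set of vertices is not a face of $\Sigma$.
The \newword{weight} of a monomial at $v$ is its total degree in the $x_{v,i}$ and $\zeta_{v,i}$.
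The derivation $\partial$ preserves weights, and we use weights to define parity on $B$.
For $S\subseteq F$, let $B^S$ be the span of the monomials that contain an $x$-variable of each color in~$S$.

Take a second set of exterior variables $\eta'_i$.
For $M=\cS$ or $M=\cS^+$, define
\begin{align*}
X(M)&=M\otimes M\otimes\bigoplus_{S,S'\subseteq F\cup A}B^{S\cap S'\cap F}\,\eta_S\eta'_{S'}\otimes\FF[\lambda],\\
Y(M)&=M\otimes M\otimes\bigoplus_{S,S'\subseteq F\cup A}I_{S\cap S'\cap F}(\Sigma)\,\eta_S\eta'_{S'}\otimes\FF[\lambda].
\end{align*}
The involution $\iota$ exchanges the two copies of $M$ and exchanges $\eta_i$ with $\eta'_i$.
Put $\delta'=\sum_g(y_g\otimes1)\,g$ and $\delta''=\iota\delta'\iota$.
Both spaces are complexes with differential $\delta'+\delta''+\partial$, where $\partial=0$ on $Y(M)$.
The substitutions $x_{v,i}\mapsto x_v$ and $\zeta_{v,i}\mapsto0$ define an equivariant chain map $\pi:X(M)\to Y(M)$.

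Suppose that a monomial has degree $j$ in $x$, degree $q$ in $\zeta$, degree $p$ in $\eta$ and $\eta'$ together, and degree $l$ in $\lambda$.
Its cohomological degree is $j$, and we define
\[\text{twist}=p+l-j-q,\qquad f=j-q,\qquad w=j+q-p.\]
The differential preserves twist and parity, and Lemma~\ref{smith} applies to the grading~$f$.
The terms of the differential that involve $\lambda$ raise $w$ by one, and the other terms preserve~$w$.

\begin{proposition}\label{exact}
The part of $X(\cS^+)$ of twist $a$ is exact in degree $j$ whenever $j\ge1$ and $a+j\ge e+2$.
\end{proposition}
\begin{proof}
Put $\nu_i=\eta_i+\eta'_i$.
Since $\eta_i\eta'_i=\eta_i\nu_i$, the direct sum in the definition of $X$ equals $\bigoplus_{S,J}B^{S\cap J\cap F}\eta_S\nu_J$.
Filter by the degrees in $\nu$ and in $\zeta$.
On the graded pieces, the differential is $\sum_g(y_g\otimes1+1\otimes y_g)\,g$.

Fix $\nu_J$ and a monomial in the $\zeta$, with vertex set $\tau$.
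The $x$-variables that can accompany them are those at vertices of the induced subcomplex $\st_\Sigma(\tau)$.
For a monomial in this piece, let $J'$ be the set of $i\in F$ such that $\eta_i$ occurs but no $x$-variable of color $i$ occurs.
Then $J'$ is disjoint from $J$, and the differential can only shrink $J'$.
Filtering by $|J'|$, we obtain pieces
\[(\cS^+\otimes\cS^+)\otimes\nu_J\eta_{J'}\cA',\]
where $\cA'$ is as in Proposition~\ref{koszul} and $\cU$ acts diagonally.
In twist $a$ and degree $j$, the factor $\cA'$ is in a bidegree $(j,h')$ with
\[h'\ge a+j-|J|-|J'|\ge a+j-(e+1)\ge1.\]
Each piece is exact there, by Propositions~\ref{koszul} and~\ref{generic}(2).
\end{proof}

\begin{lemma}\label{bounded}
There is a number $b_0$, independent of $n$, such that the subcomplex $X(\cS^+)_{w>b}$ is acyclic for all $b\ge b_0$.
\end{lemma}
\begin{proof}
Filter by $w$ and then by $|S'|$.
These filtrations are finite in each cohomological degree.
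The graded pieces are direct sums of homogeneous parts of the complexes
\[M\otimes\bigoplus_SB^{S\cap S'\cap F}\eta_S,\]
with $M=\cS^+$, whose differential is $\partial$ plus the terms of $\delta'$ not involving $\lambda$.
It is enough to show that these complexes are exact for large $j+q-|S|$ when $M$ is the scalar module.
The same bound then works for $\cS$, by Lemma~\ref{rank}, and hence for~$\cS^+$.

For the scalar module, multiplication by $\zeta_{v,i}$ is a null-homotopy of multiplication by $x_{v,i}+x_{v,0}$.
So the cohomology is a finitely generated module over the face ring of $\Sigma$.
Removal of $\eta_i$ is a null-homotopy of multiplication by $\theta_i$.
Thus the cohomology is finite-dimensional.
\end{proof}

\subsection{Comparison of the two complexes}
Write $\boldsymbol\lambda=\lambda_1\cdots\lambda_r$.
Let $X$ and $Y$ be the parts of $X(\cS)$ and $Y(\cS)$ that have twist $2(h-c)+r$ and the parity of~$\boldsymbol\lambda$.

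We first describe $\widehat X$ and $\widehat Y$.
Only the summands with $S=S'$ contribute.
The map $m\mapsto m\otimes m$ is a Frobenius-semilinear bijection from $\cS$ to $\widehat{\cS\otimes\cS}$, and its image has parity zero.
So in $\widehat X$ and $\widehat Y$, \emph{the weight at every vertex is even}, and the degree in every $\lambda_j$ is odd.
In $\delta'\delta''$, the terms indexed by two distinct generators add up to an element of $\operatorname{im}(1+\iota)$.
Therefore the rule
\begin{equation}\label{frob}
m\otimes x^{\mathbf a}\eta_S\lambda^{\mathbf b}\longmapsto(m\otimes m)\,x^{2\mathbf a}\eta_S\eta'_S\lambda^{2\mathbf b}\boldsymbol\lambda
\end{equation}
identifies the part of $(\cS\otimes P_F(\Sigma),\delta)$ of twist $h-c$ with $(\widehat Y,d_2)$.

Form the mapping cone $Y\oplus X$ of $\pi$, and lower the grading $f$ on the summand $X$ by two.
Lemma~\ref{smith} applies to the cone, with $\partial+\pi$ in place of $\partial$.

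\begin{proposition}\label{compare}
For each $f\ge2c$, the term $E_3^f$ of the spectral sequence of the cone vanishes.
\end{proposition}
\begin{proof}
The $E_3$ term is the cohomology of the cone of $\widehat X\to\widehat Y$.
We filter it by twisted local complexes for smaller sets $F$.

For $J\subseteq F$, let $B(J)$ and $B_v(J)$ be the quotients of $B$ and $B_v$ by the $x$-variables with colors in $J$.
As in \eqref{cube}, the $B(J)$ with $J\subseteq S$ form a resolution of $B^S$.
Substitute these resolutions in $\widehat X$ and substitute \eqref{cube} in $\widehat Y$, raising $f$ by $2|J|$ on the terms indexed by $J$.
This is compatible with $d_2$, because a term of $d_2$ that adds $i\in F$ to $S$ multiplies by a variable of color~$i$.
The maps $B(J)\to\FF[\Sigma_{F\setminus J}]$ are surjective.
So we must show that the total complex formed from their kernels has no cohomology in any given degree $f\ge2c+2$.

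Let $N_v(J)$ be the kernel of $B_v(J)\to\FF[\Sigma_{F\setminus J}]$.
Filter $B(J)$ by the number of tensor factors that lie in the $N_v(J)$, and then by the total weight of those factors.
The graded pieces of the kernel are
\begin{equation}\label{pieces}
\bigotimes_{v\in\tau}N_v(J)_{n_v}\otimes\FF[(\lk_\Sigma\tau)_{F\setminus J}],
\end{equation}
where $\tau$ is a nonempty face of $\Sigma$ and the $n_v$ are positive weights.
Only even weights occur in $\widehat X$.
The variables at the vertices of $\tau$ act as zero on \eqref{pieces}.
Thus we may replace $N_v(J)_{n_v}$ by any complex of vector spaces that is quasi-isomorphic to it, naturally in~$J$.

The subalgebra $\FF[x_{v,0}]\otimes\Lambda(\zeta_{v,i}:i\in\sigma(v)\cap J)$ is quasi-isomorphic to $B_v(J)$, since the other variables form Koszul complexes.
In weight $n_v$, this subalgebra is the augmented chain complex of the simplex on $\sigma(v)\cap J$, truncated to the subsets of size at most $n_v$.
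If $\sigma(v)\cap J\ne\emptyset$, then the untruncated chain complex is exact and $N_v(J)_{n_v}=B_v(J)_{n_v}$.
If $\sigma(v)\cap J=\emptyset$, then $N_v(J)$ is acyclic.
In both cases, the boundary map gives a natural quasi-isomorphism to $N_v(J)_{n_v}$ from the complex spanned by the subsets
\[J_v\subseteq\sigma(v)\cap J\qquad\text{with}\qquad m_v:=|J_v|>n_v.\]
Here $J_v$ has weight $n_v$ and has $f=n_v-2(m_v-1)$.
Since $n_v\ge2$, we have $m_v\ge3$.

Filter once more, by $\sum m_v$.
Fix the sets $J_v$, and let $G$ be their union.
They contribute for exactly those $J$ that contain $G$.
By \eqref{cube} and \eqref{frob}, the resulting piece has the cohomology of $\cS\otimes P_{F\setminus G}((\lk_\Sigma\tau)_{F\setminus G})$, with bidegree $(c',h')$ placed at
\[f=2c'+2|G|+\sum_{v\in\tau}(n_v+2-2m_v),\qquad\text{twist}=2(h'-c')+r+2|G|-\sum_{v\in\tau}n_v.\]
Put $s=\sum_v(m_v-1)$ and $e'=e-|G|$.
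We have $f\ge2c+2$, the twist is $2(h-c)+r$, and $\sum n_v\le s$.
These facts give
\begin{equation}\label{estimates}
c'\ge c+1-|G|+\frac s2,\qquad h'\ge h+1-2|G|+s.
\end{equation}

Suppose first that $s\ge|G|-1$.
Then \eqref{estimates} gives $2c'>e'+r$ and $h'>e'$, and also $c'-e'\ge c-e$.
The cohomology vanishes by the induction hypothesis.

Suppose instead that $s\le|G|-2$.
If the sets $J_v$ had a connected intersection graph, their union would have at most $s+1$ elements.
So two of them are disjoint, and hence $|G|\ge6$ and $s\ge4$.
This rules out hypothesis (a), so $T$ is a facet and $c\ge e-3$.
Now \eqref{estimates} gives $c'\ge e'$.
If $G\ne F$, the cohomology vanishes by Lemma~\ref{top}.

If $G=F$, then $e'=0$ and the piece is concentrated in $c'=0$.
By \eqref{estimates}, a nonzero contribution would require $c=e-3$ and $s=4$.
The $J_v$ would then be two disjoint triples, so that $e=6$ and $c=3$.
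This contradicts $2c>e+r$.
\end{proof}

\subsection{Detecting a square}
Now let $\Sigma=\st_F(\rho)$.
Then $P_F(\Sigma)$ is a submodule of $P_F(\rho,\Sigma)$.
A cocycle $\beta\in\cS\otimes P_F(\Sigma)$ has a square $\beta\otimes\beta\in Y(\cS)$, formed by using $\eta'$ in the second factor and multiplying the polynomial parts.
The square is an $\iota$-invariant cocycle, and so is a $D$-cocycle.

\begin{proposition}\label{detect}
Let $\beta\in\cS\otimes P_F(\Sigma)$ be a cocycle of bidegree $(c,h)$ that is not a coboundary in $\cS^+\otimes P_F(\rho,\Sigma)$.
Put $N=e+r$.
Then there are a complex $W$ with involution and an equivariant chain map $\Psi:Y(\cS^+)\to W$ of degree $2N-2c$ such that:
\begin{enumerate}[\rm(1)]
\item $W$ is zero in negative degrees and exact in degrees $<N$;
\item $\Psi$ is zero in degrees $>2c$;
\item $\Psi(\boldsymbol\lambda\,\beta\otimes\beta)$ is not a $D$-coboundary.
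\end{enumerate}
\end{proposition}
\begin{proof}
Let $R=\KK[\Sigma][\lambda]$, a Cohen--Macaulay ring of dimension $N$.
The complex $\Sigma$ is a homology ball or sphere.
So the ideal $\omega\subseteq R$ generated by its interior faces is a canonical module \cite[Section~5.7]{BH}.
Let $\Cech$ be the \v Cech complex of $R$ on all of the variables $x_v$ and $\lambda_j$, with differential $d_C$.
The only cohomology of $\omega\otimes_R\Cech$ is in degree $N$.
It is the graded dual of $R$, with socle in the multidegree $\mathbf o$ that is $0$ at each $x_v$ and $-1$ at each $\lambda_j$.

Write $I_S$ for $I_{S\cap F_\rho}(\Sigma)R$.
By \eqref{cube} and the depth lemma, $I_S$ is a maximal Cohen--Macaulay module.
It contains $\omega$, because $\Sigma_{F\setminus\{i\}}$ lies in the boundary of $\Sigma$ for $i\in F_\rho$.
Since $\Hom(\omega,\omega)=R$ and $\omega$ contains a nonzerodivisor, $\Hom(I_S,\omega)$ is the ideal $(\omega:I_S)$ of $R$.
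We claim that
\begin{equation}\label{product}
(\omega:I_S)\,(\omega:I_{S'})\,I_{S\cap S'}\subseteq\omega.
\end{equation}
Otherwise, there are monomials $u$, $u'$ and $z$ in these three ideals whose vertices all lie in one boundary face $\tau$ of size $e-1$.
A face of this size has a carrier that omits at most one element of $F$.
Since $\sigma(\tau)$ contains $S\cap S'\cap F_\rho$, it contains $S\cap F_\rho$ or $S'\cap F_\rho$, say the former.
Then $x_\tau\in I_S$ and $ux_\tau\notin\omega$, a contradiction.

Let $C=\cS^+\otimes P_F(\rho,\Sigma)$.
Choose a linear functional on its part of bidegree $(c,h)$ that kills coboundaries but not $\beta$.
It corresponds to a homogeneous $R$-linear map $\psi:C\to H^N(\omega\otimes\Cech)$ such that $\psi\delta=0$ and $\psi(\beta)$ has a nonzero component in multidegree~$\mathbf o$.
By local duality \cite[Sections~3.3 and~3.6]{BH}, the complex $\Hom(I_S,\omega\otimes\Cech)=(\omega:I_S)\otimes\Cech$ has cohomology only in degree $N$, where it is $\Hom(I_S,H^N(\omega\otimes\Cech))$.
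As an $R$-module, $C$ is a direct sum of copies of the $I_S$.
So we can lift $\psi$ to a homogeneous $R$-linear map $\alpha_N$ with values in the cocycles, and then solve successively for
\[\alpha_p:C\to\omega\otimes\Cech^p\qquad\text{with}\qquad d_C\alpha_{p-1}=\alpha_p\delta\qquad(N\ge p\ge0),\]
where $\alpha_{-1}=0$.
The map $\alpha_p$ changes $x$-degree by $N-p-c$, and $\alpha=\sum\alpha_p$ commutes with the differentials.

On the summand $m\otimes I_S\eta_S$, the map $\alpha$ is multiplication by an element $\alpha(m,S)$ of $(\omega:I_S)\otimes\Cech$.
By \eqref{product}, the formula
\[(m\otimes m')\,z\,\eta_S\eta'_{S'}\longmapsto z\cdot\alpha(m,S)\otimes\alpha(m',S')\]
defines an equivariant map $Y(\cS^+)\to\omega\otimes\Cech\otimes_R\Cech$.
It commutes with the differentials, because $\alpha$ does and each $I_S$ contains a nonzerodivisor.
Let $W$ be the part of the target of multidegree $\mathbf o$, and let $\Psi$ be the composition with the projection to $W$.
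In degree $j$, only the terms $\alpha_p\otimes\alpha_{p'}$ with $p+p'=j+2N-2c$ contribute.
This gives the degree of $\Psi$ and proves (2).
The complex $\Cech\otimes\Cech$ also computes local cohomology, which proves (1).

Apply Lemma~\ref{smith} to the finite complex $W$, with $\delta'=d_C\otimes1$ and $\partial=0$.
The involution permutes the localizations that make up $\Cech\otimes\Cech$, and it acts trivially on the diagonal ones.
Thus $(\widehat W,d_2)$ is $(\omega\otimes\Cech)_{\mathbf o}$ with degrees doubled.
Its cohomology lies in the single degree $2N$, so $E_3=E_\infty$.

The element $\Psi(\boldsymbol\lambda\,\beta\otimes\beta)$ lies in degree $2N$.
Its image in $\widehat W$ is obtained from the multidegree-$\mathbf o$ component of $\alpha_N(\beta)$ by squaring the coefficients.
That component is a nonzero cohomology class, and $(\omega\otimes\Cech)_{\mathbf o}$ is defined over $\FF$.
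So the image is nonzero in $E_\infty$, which proves (3).
\end{proof}

\subsection{Proof of the vanishing theorem}
\begin{proof}[Proof of Theorem~\ref{vanishing}]
The hypotheses are preserved when $h$ increases.
By Lemma~\ref{deletion}, it is therefore enough to show that $H_F^{c,h}(\rho,\Sigma)$ vanishes for $\Sigma=\st_F(\rho)$.

For a monomial $x^{\mathbf a}\eta_S\lambda^{\mathbf b}$ in $P_F(\rho,\Sigma)$, let $J$ be the part of $S\cap F$ outside its carrier.
The differential can only shrink $J$.
Hence $P_F(\rho,\Sigma)/P_F(\Sigma)$ is filtered by the modules $\eta_JP_{F\setminus J}(\Sigma_{F\setminus J})$ with $\emptyset\ne J\subseteq\sigma(\rho)$.
By induction, the groups $H_{F\setminus J}^{c,h-|J|}(\Sigma_{F\setminus J})$ vanish.
Thus $H_F^{c,h}(\Sigma)\to H_F^{c,h}(\rho,\Sigma)$ is surjective for large $n$.

Fix $b\ge\max(b_0,2c)$, with $b_0$ as in Lemma~\ref{bounded}.
Put $f_1=b+2e+3$, so that $f\ge f_1$ implies $w>b$.
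These numbers do not depend on $n$.
Take $n$ large enough for the surjectivity above, for Proposition~\ref{generic}(1) in bidegree $(c,h)$, and for Proposition~\ref{compare} in the range $2c\le f<f_1$.

Suppose that $H_F^{c,h}(\rho,\Sigma)\ne0$.
Then some nonzero class is represented by a cocycle $\beta\in\cS\otimes P_F(\Sigma)$ that is homogeneous for parity.
By Proposition~\ref{generic}(1), this cocycle satisfies the hypothesis of Proposition~\ref{detect}.
Let $\Psi$, $W$ and $N=e+r$ be as in that proposition, and put $z=\boldsymbol\lambda\,\beta\otimes\beta\in Y$.

The element $(z,0)$ is a $D$-cocycle in the cone of $\pi$, with $f=2c$.
By Proposition~\ref{compare}, it is cohomologous to an element supported in $f\ge f_1$.
In other words, there are $u\in X$ and $u'\in Y$ such that
\[z+\pi u+Du'\in Y_{w>b}\qquad\text{and}\qquad Du\in X_{w>b}.\]
Let $\overline X$ be the part of $X(\cS^+)/X(\cS^+)_{w>b}$ of twist $2(h-c)+r$.
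Then $u$ gives a $D$-cocycle in $\overline X$.
By Proposition~\ref{detect}(2), the map $\Psi$ kills $Y(\cS^+)_{w>b}$.
So $\Psi\pi$ is defined on $\overline X$, and $\Psi z$ is $D$-cohomologous to $\Psi\pi u$.

If $j\ge2c-N$, then $j\ge1$ and
\[2(h-c)+r+j\ge2h-e\ge e+2.\]
By Proposition~\ref{exact} and Lemma~\ref{bounded}, the complex $\overline X$ is exact in these degrees.
By Lemma~\ref{descent}, we may replace $u$ by a $D$-cocycle supported in degrees $<2c-N$.
Then $\Psi\pi u$ is supported in degrees $<N$, so it is a $D$-coboundary by Lemma~\ref{descent} and Proposition~\ref{detect}(1).
Thus $\Psi z$ is a $D$-coboundary, contradicting Proposition~\ref{detect}(3).
\end{proof}

\begin{remark}\label{limit}
Hypotheses (a) and (b) are needed only in the last two paragraphs of the proof of Proposition~\ref{compare}.
There, two adjacent vertices have disjoint triples in their carriers, and the bounds \eqref{estimates} are too weak for the induction.
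Larson and Stapledon \cite{LS} meet a similar difficulty.
They use tensor products to construct triangulations of simplices with $3m$ vertices whose local face modules are not anisotropic.
We do not know whether Theorem~\ref{vanishing} holds without (a) and (b).
If it does, then the argument of Section~\ref{complex sec} proves Conjecture~\ref{ath conj} in all dimensions.
\end{remark}

\end{document}
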